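\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\per}{per}

\title[On the density of reducible quasi-periodic systems]
{On the density of reducible quasi-periodic systems in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

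\begin{document}
\begin{abstract}
We study linear systems $\dot x=A(\theta+t\omega)x$, where $A$ maps the torus $\T^d$ into the Lie algebra of a compact Lie group. For every $d\geq3$ and every rationally independent $\omega$ we prove that the reducible systems are dense in the $C^1$ topology. There is no Diophantine condition, and $A$ need not be close to a constant. We also prove that every almost periodic skew-Hermitian or skew-symmetric system is a uniform limit of systems whose solutions are all almost periodic. This answers a question of Kurzweil and Vencovsk\'a, who treated two and three frequencies. Finally, for semisimple groups and $d\geq 3$, a smooth system can be conjugated arbitrarily $C^1$-close to zero if and only if the derivative of its fundamental solution with respect to $\theta$ grows sublinearly.

\bigskip
MSC2020: 37C55, 34C27, 34A30, 53C23
\end{abstract}
\maketitle

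\section{Introduction}
Linear equations with periodic coefficients are completely described by Floquet theory. If $A(t)$ is periodic and skew-Hermitian, then
\begin{equation}\label{ap}
\dot x=A(t)x
\end{equation}
has a fundamental solution $Q(t)e^{tZ}$, where $Q$ is periodic and $Z$ is a constant skew-Hermitian matrix. In particular all solutions are almost periodic. With two independent frequencies this already fails for scalar equations, since the primitive of a quasi-periodic function of mean zero can be unbounded. In the scalar case the failure disappears after an arbitrarily small change of $A$: one replaces $A$ by a trigonometric polynomial. The question we address is whether a small change is also enough for systems. We are mainly interested in the case of many frequencies, with coefficients far from constant.

\subsubsection{Almost periodic solutions}
Kurzweil and Vencovsk\'a \cite{KV} asked whether the systems (\ref{ap}) having only almost periodic solutions are dense, in the uniform topology, among the almost periodic (or quasi-periodic) skew-Hermitian systems. They related the question to estimates for homotopies of maps into the group, and gave a positive answer for quasi-periodic systems with two or three frequencies. To our knowledge the question has remained open for four or more frequencies, and for general almost periodic coefficients.

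One cannot ask for more than density. Tkachenko \cite{T1,T2} showed that non-reducibility is generic in the uniform topology, and Vesel\'y \cite{V} showed that the systems with no non-trivial almost periodic solution are dense\footnote{The abstract of \cite{T2} also announces an \emph{open} set of non-reducible skew-symmetric systems. If this is read with the uniform topology and with the notion of reducibility used here, it is incompatible with Theorem \ref{thm1} and Remark \ref{remC0} below. We have not examined the argument in \cite{T2}, and we make no use of it.}.

\subsubsection{Smooth systems}
In finer topologies the density of reducible systems is one of the main themes in the theory of quasi-periodic cocycles. For Diophantine frequencies and coefficients close to a constant, KAM methods apply. In this local setting Krikorian \cite{K1} proved a density theorem for compact semisimple groups, while Eliasson \cite{E} showed that unique ergodicity is generic for $SO(3)$.

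The first global result in the smooth category is Krikorian's theorem \cite{K2}: for a full measure set of rotations of the circle, the reducible $SU(2)$-cocycles are $C^\infty$-dense. Karaliolios \cite{Ka} extended it to compact semisimple groups; see also \cite{HPZ} for analytic $SO(3)$-cocycles. Cocycles over the circle correspond to differential equations with two frequencies, and these works rely on the renormalization given by continued fractions. For three or more frequencies we know of no global density theorem in any topology finer than the uniform one.

\subsection{Main object}
Let $G\subset U(N)$ be a compact connected Lie group with Lie algebra $\g$, and let $\T^d=\R^d/\Z^d$. Given $\omega\in\R^d$ and $A:\T^d\to\g$ we consider
\begin{equation}\label{sys}
\frac{d}{dt}X^t(\theta)=A(\theta+t\omega)X^t(\theta),\qquad X^0(\theta)=I.
\end{equation}
We write $\partial_\omega$ for the derivative in the direction $\omega$. A change of variables $B:\T^d\to G$ transforms $A$ into
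$$
A^B=B^{-1}AB-B^{-1}\partial_\omega B,
$$
whose fundamental solution is $B(\theta+t\omega)^{-1}X^t(\theta)B(\theta)$. The system is \emph{reducible} if $A^B$ is constant for some $B$.

We denote the supremum norm by $\|\cdot\|_0$, the derivative with respect to $\theta$ by $D$, and we let $\|A\|_1=\|A\|_0+\|DA\|_0$. For $A$ of class $C^1$ we define the \emph{growth rate}
\begin{equation}\label{v}
v(A)=\lim_{t\to\infty}\frac1t\|DX^t\|_0 .
\end{equation}
The limit exists by subadditivity (see Section \ref{formulae}). This number is a version of the degree, or energy, studied in \cite{Fr,K2,Ka}.

\subsection{Assumptions on $\omega$ and $G$}
The only assumption on $\omega$ is rational independence:
$$
\langle k,\omega\rangle\neq0\quad\text{for all }k\in\Z^d\setminus\{0\}.
$$
The group $G$ is arbitrary unless we say that it is semisimple. We recall that $\g=\z\oplus\g_s$, where $\z$ is the center of $\g$ and $\g_s=[\g,\g]$ is the Lie algebra of a compact connected semisimple subgroup $G_s$. Skew-Hermitian and real skew-symmetric systems correspond to $G=U(N)$ and $G=SO(N)$.

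\subsection{Statement of results}
The main result is the following.

\begin{thm}\label{thm1}
Let $d\geq3$ and let $\omega\in\R^d$ be rationally independent. Let $A\in C^1(\T^d,\g)$, and let $Z$ be the $\z$-component of $\int_{\T^d}A\,d\theta$. For every $\ve>0$ there is a real-analytic map $B:\T^d\to G$ such that
$$
\widetilde A=Z+(\partial_\omega B)B^{-1}\quad\text{satisfies}\quad\|A-\widetilde A\|_1<\ve .
$$
Since $\widetilde A^B=Z$, the reducible systems are dense in $C^1(\T^d,\g)$.
\end{thm}

\begin{rem}\label{remC0}
a) The frequency vector is not perturbed, and $B$ is defined on $\T^d$ itself and not on a covering.

b) The proof also shows that for every $d\geq2$ and every continuous $A$ the same statement holds with $\|\cdot\|_0$ in place of $\|\cdot\|_1$.

c) We make no claim about the $C^r$ topology for $r>1$, or about the $C^1$ topology when $d=2$.
\end{rem}

The next theorem answers the question of Kurzweil and Vencovsk\'a. The frequency module of an almost periodic function is the additive group generated by its Fourier exponents.

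\begin{thm}\label{thm2}
Let $A:\R\to\g$ be almost periodic with frequency module $\mathcal M$, and let $\ve>0$. There are $Z\in\g$ and quasi-periodic functions $\widetilde A:\R\to\g$ and $Q:\R\to G$, with frequencies in $\mathcal M$, such that
\begin{enumerate}
\item $\sup_{t\in\R}|A(t)-\widetilde A(t)|<\ve$;
\item $Q(t)e^{tZ}$ is a fundamental solution of $\dot x=\widetilde A(t)x$.
\end{enumerate}
In particular all solutions of $\dot x=\widetilde A(t)x$ are quasi-periodic. If $\mathcal M$ has rank at least two, one can take $Z\in\z$.
\end{thm}

Thus, when the rank is at least two, the solutions need at most one new frequency for $U(N)$, and none for $SU(N)$ or for $SO(N)$ with $N\geq3$.

The proof of Theorem \ref{thm1} also tells how far a given system can be simplified without perturbing it.

\begin{thm}\label{thm3}
Assume that $G$ is semisimple and $d\geq3$. There is a constant $C=C(G,d)$ such that, for every rationally independent $\omega$ and every $A\in C^\infty(\T^d,\g)$,
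$$
v(A)\ \leq\ \inf_{B\in C^\infty(\T^d,G)}\|A^B\|_1\ \leq\ C\,v(A).
$$
In particular, $A$ can be conjugated arbitrarily $C^1$-close to $0$ if and only if $v(A)=0$.
\end{thm}

In discrete time we obtain:

\begin{cor}\label{cor1}
Let $n\geq2$, let $\theta\mapsto\theta+\alpha$ be a minimal translation of $\T^n$, and let $S\in C^1(\T^n,G)$ be homotopic to a constant. Then $S$ is a $C^1$-limit of maps of the form $B(\theta+\alpha)\,z\,B(\theta)^{-1}$, with $B:\T^n\to G$ real-analytic and $z$ in the center of $G$.
\end{cor}

\noindent{\bf Example 1.} Let $\Pi$ be a smooth map from $\T^d$ to the orthogonal projections of $\mathbb C^N$, and let $A=[\partial_\omega\Pi,\Pi]$. Then $A$ takes values in $\mathfrak{su}(N)$ and $\partial_\omega\Pi=[A,\Pi]$. Hence the range of $\Pi$ is an invariant subbundle, and it may have non-zero Chern classes. Theorem \ref{thm1} shows that such a splitting is no obstruction to approximation: for $d\geq 3$ the system is a $C^1$-limit of systems conjugate to $\dot x=0$.

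\subsection{Outline of the paper}
Section \ref{prel} contains notations and the topological facts that we need, and Section \ref{formulae} contains formulae for $DX^t$. In Section \ref{proofs} we deduce the theorems from two propositions. The first says that a $C^1$-small perturbation makes $v(A)$ small. It is proved in Section \ref{random}, using a random perturbation. The second produces a conjugacy when $v(A)$ is small. It is proved in Sections \ref{gauge} and \ref{conj}, which form the main part of the argument. Three auxiliary lemmas are proved in Section \ref{misc}.

The conjugacy is found as follows. We divide the torus into cells which have length about $T$ along the flow and width about $1/(\delta T)$, where $\delta>v(A)$. When the cells are rescaled to unit size, the system becomes part of a connection of bounded curvature, and we need a global frame in which the connection form is bounded. We build the frame by induction over the skeleta. The difficulty is that a large topological degree could pile up in a single cell. These degrees are governed by the Chern--Simons forms. Since they are forms of degree at least three, they tend to zero under the rescaling, and the degrees can therefore be kept bounded.

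The way in which we redistribute the degrees, by rounding a real cochain, comes from quantitative homotopy theory. It is the method of Chambers, Dotterrer, Manin and Weinberger \cite{CDMW}; see also Ferry and Weinberger \cite{FW} and, for the use of differential forms, Manin \cite{Ma}. We prove the version for connections that we need. Perturbing along long orbit segments in order to mix invariant directions is familiar from the $C^0$ theory of Lyapunov exponents \cite{Bo}.

\section{Preliminaries}\label{prel}
From now on $d\geq2$. Dividing $\omega$ and $A$ by $|\omega|$, which divides $A^B$ and $v(A)$ by the same number, we assume that $|\omega|=1$.

\subsection{Some notations}
\begin{itemize}
\item For matrices, $|\cdot|$ is the Hilbert--Schmidt norm. It is invariant under left and right multiplication by $G$. We write $\Ad(g)w=gwg^{-1}$ and $\ad(\xi)w=[\xi,w]$.

\item The letters $C,c$ denote positive constants which depend only on $G\subset U(N)$ and $d$, unless something else is said.

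\item We let $\pi$ be the nearest point projection onto $G$, defined on a tubular neighborhood of $G$ in the space of matrices. It is real-analytic, and $\pi(gx)=g\pi(x)$ for $g\in G$.

\item We write $\xi\in\R^d$ as $\xi=t(\xi)\omega+y(\xi)$ with $y(\xi)\perp\omega$. We fix orthonormal coordinates $y_1,\dots,y_{d-1}$ on $\omega^\perp$, and let $\partial_0=\partial_\omega$ and $\partial_j=\partial/\partial y_j$ for $j\geq1$.

\item For $T,L>0$ we define the Euclidean norm
$$
|\xi|_{T,L}=\left(T^{-2}t(\xi)^2+L^2|y(\xi)|^2\right)^{1/2}.
$$
\end{itemize}

\subsection{Admissible pairs}
\begin{defi}
A pair $(T,L)$ is \emph{admissible} if $k=0$ is the only $k\in\Z^d$ with $|t(k)|\leq T$ and $|y(k)|\leq1/L$.
\end{defi}
Thus an orbit does not come back within transversal distance $1/L$ before time $T$. By Lemma \ref{M1} below, if $d\geq3$ and $\delta>0$, then $(T,\delta T)$ is admissible for some arbitrarily large $T$. This is the only place where $d\geq3$ is used. For $d=2$ the same holds if $\delta\geq3$.

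\subsection{Connections}
Let $a$ be a smooth $\g$-valued $1$-form on a manifold. Its curvature is $F=da+a\wedge a$. For a $G$-valued map $s$ we let
$$
a^s=s^{-1}as+s^{-1}ds=s^{-1}(ds+as).
$$
If $s$ is smooth, the curvature of $a^s$ is $s^{-1}Fs$. For two $G$-valued maps $s,\Phi$ we have
\begin{equation}\label{twoframes}
d(\Phi^{-1}s)=(\Phi^{-1}s)\,a^s-a^\Phi\,(\Phi^{-1}s).
\end{equation}
Hence, if $a^\Phi$ is bounded, a bound on $a^s$ is equivalent to a bound on $d(\Phi^{-1}s)$.

On a unit cube centered at $0$, let $\Phi$ be the solution of $d\Phi+a\Phi=0$ along the rays from the center, with $\Phi(0)=I$. This \emph{radial frame} satisfies the standard identity $a^\Phi_x(\xi)=\int_0^1\lambda\,(\Phi^{-1}F\Phi)_{\lambda x}(x,\xi)\,d\lambda$. Therefore
\begin{equation}\label{radial}
|a^\Phi|\leq C\sup|F|\quad\text{on the cube.}
\end{equation}

\subsection{Some topological facts}\label{top}
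We shall work with Lipschitz maps from finite cubical complexes to $G$. Stokes' formula holds for pull-backs of smooth forms by such maps. If a Lipschitz map on a subcomplex has a continuous extension, then it has a Lipschitz extension: approximate in the space of matrices and apply $\pi$. Thus all homotopies and homotopy extensions below can be taken Lipschitz. We never need bounds on their Lipschitz constants.

In the rest of this subsection $G$ is semisimple. Fix homogeneous free generators $P_1,\dots,P_r$ of the algebra of $\Ad$-invariant polynomials on $\g$. Their degrees $\ell_i$ are at least $2$. The Chern--Simons forms \cite{CS} of $a$ are
$$
\CS_i(a)=\ell_i\int_0^1P_i\Big(a\wedge\big(\lambda F+(\lambda^2-\lambda)\,a\wedge a\big)^{\ell_i-1}\Big)\,d\lambda .
$$
The form $\CS_i(a)$ has degree $2\ell_i-1\geq3$. It is a fixed polynomial in $a$ and $F$, and
\begin{equation}\label{dCS}
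d\CS_i(a)=P_i(F^{\ell_i}).
\end{equation}
For $k\geq1$ let $r_k\geq0$ be the number of $i$ with $2\ell_i-1=k$. We collect the corresponding forms into one $\R^{r_k}$-valued $k$-form $\CS^k(a)$.

We use two classical theorems. First, the forms $\CS_i(g^{-1}dg)$ on $G$ are closed and bi-invariant, and $H^*(G;\R)$ is the exterior algebra on their classes (see \cite{Bor,GHV}). Second, by the Cartan--Serre theorem \cite[Appendix]{MM}, $\pi_k(G)\otimes\R$ is dual, through the Hurewicz map, to the space of indecomposable elements of $H^k(G;\R)$. Since $\pi_k(G)$ is finitely generated, they give:

\begin{lemma}\label{periods}
For each $k\geq1$ the homomorphism
$$
\per:\pi_k(G)\to\R^{r_k},\qquad\per[f]=\int f^*\CS^k(g^{-1}dg),
$$
has finite kernel, and its image $\Gamma_k$ is a lattice of full rank in $\R^{r_k}$.
\end{lemma}

Now let $a$ be a smooth $\g$-valued $1$-form on a manifold $\MM$. On $\MM\times G$ we define
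$$
\Theta_k=\CS^k(g^{-1}ag+g^{-1}dg).
$$
It has the following three properties:
\begin{itemize}
\item[(i)] $d\Theta_k$ is the pull-back of a form on $\MM$, by (\ref{dCS}) and the invariance of the $P_i$.
\item[(ii)] On each fiber $\{x\}\times G$ it equals $\CS^k(g^{-1}dg)$.
\item[(iii)] Its pull-back by $x\mapsto(x,s(x))$ is a fixed polynomial in $a^s$ and $s^{-1}Fs$.
\end{itemize}

\begin{lemma}\label{add}
Let $Q$ be an oriented $k$-dimensional cube and $\phi:Q\to\MM$ a smooth map. Let $s,f:Q\to G$ be Lipschitz, with $f=I$ on $\partial Q$. Then
$$
\int_Q(\phi,sf)^*\Theta_k-\int_Q(\phi,s)^*\Theta_k=\per[f].
$$
\end{lemma}
\begin{proof}
Let $h_\lambda:Q\to Q$, $\lambda\in[0,1]$, be the linear homotopy from the identity to a constant map. The two maps
$$
\big(\phi\circ h_\lambda,\,(s\circ h_\lambda)f\big)\quad\text{and}\quad\big(\phi\circ h_\lambda,\,s\circ h_\lambda\big)
$$
agree on $\partial Q$. Together they define a homotopy of $k$-spheres in $\MM\times G$. Its projection to $\MM$ factors through $\phi$, and $\phi^*$ vanishes on $(k+1)$-forms. By (i) and Stokes' formula, the integral of $\Theta_k$ over the sphere does not depend on $\lambda$. For $\lambda=0$ it is the left-hand side. For $\lambda=1$ the sphere lies in one fiber and is a left translate of $f$. By (ii) the integral is then $\per[f]$.
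\end{proof}

\section{Some formulae}\label{formulae}
Let $A\in C^1(\T^d,\g)$. We have the cocycle identity $X^{t+s}(\theta)=X^s(\theta+t\omega)X^t(\theta)$. It follows that
$$
(U^tw)(\theta)=\Ad(X^t(\theta))^{-1}w(\theta+t\omega)
$$
defines a one-parameter group of isometries of $L^2(\T^d,\g)$. On $C^1$ functions its generator is $w\mapsto\partial_0w-[A,w]$. Differentiating (\ref{sys}) gives
\begin{equation}\label{dX}
(X^t)^{-1}\partial_jX^t=\int_0^tU^s(\partial_jA)\,ds,\qquad 0\leq j\leq d-1,
\end{equation}
and the same formula holds for any directional derivative. Let $\vf_t(\theta)$ be the norm of $DX^t(\theta)$. Then
\begin{equation}\label{subadd}
\vf_t(\theta)\leq|t|\,\|DA\|_0,\qquad\vf_{t+s}(\theta)\leq\vf_t(\theta)+\vf_s(\theta+t\omega).
\end{equation}
In particular the limit (\ref{v}) exists. A smooth conjugacy changes $\vf_t$ by a bounded amount, so
\begin{equation}\label{vinv}
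v(A)=v(A^B)\leq\|DA^B\|_0\quad\text{for all }B\in C^\infty(\T^d,G).
\end{equation}

Although $v(A)$ is defined by a supremum, it can be estimated in $L^2$. This is the usual uniform bound for subadditive cocycles over a uniquely ergodic system (compare \cite{Fu}).

\begin{lemma}\label{L2}
For every $\tau>0$ we have
$$
v(A)\leq\sum_{j=0}^{d-1}\left\|\frac1\tau\int_0^\tau U^s(\partial_jA)\,ds\right\|_{L^2}.
$$
\end{lemma}
\begin{proof}
Take $s_0\in[0,\tau)$ and cut $[0,t]$ at the points $s_0+n\tau$. Applying (\ref{subadd}) and averaging over $s_0$ we get
$$
\vf_t(\theta)\leq\frac1\tau\int_0^t\vf_\tau(\theta+s\omega)\,ds+2\tau\|DA\|_0 .
$$
The linear flow is uniquely ergodic, so $v(A)\leq\tau^{-1}\int_{\T^d}\vf_\tau\,d\theta$. Now use $\vf_\tau\leq\sum_j|\partial_jX^\tau|$ and (\ref{dX}).
\end{proof}

The next lemma interprets the growth rate as a curvature.

\begin{lemma}\label{connection}
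Assume that $A$ is smooth and $\delta>v(A)$. There are $c_j\in C^\infty(\T^d,\g)$ such that the curvature $F$ of
$$
a=-A\,dt+\sum_{j=1}^{d-1}c_j\,dy_j
$$
satisfies $|F(\partial_0,\partial_j)|\leq\delta$ on $\T^d$ for $1\leq j\leq d-1$.
\end{lemma}
\begin{proof}
Choose $\tau$ with $\|DX^\tau\|_0\leq\delta\tau$, and let $c_j=\int_0^\tau(1-s/\tau)\,U^s(\partial_jA)\,ds$. Integration by parts gives
$$
\partial_0c_j-[A,c_j]=\int_0^\tau\Big(1-\frac s\tau\Big)\frac{d}{ds}U^s(\partial_jA)\,ds=-\partial_jA+\frac1\tau\int_0^\tau U^s(\partial_jA)\,ds .
$$
Hence, by (\ref{dX}),
$$
F(\partial_0,\partial_j)=\partial_0c_j+\partial_jA-[A,c_j]=\tau^{-1}(X^\tau)^{-1}\partial_jX^\tau .\qedhere
$$
\end{proof}

Finally, for $p\in\R^d$ we define the \emph{local solution} $\Phi_p:\R^d\to G$ by
\begin{equation}\label{Phi}
\Phi_p(p+t\omega+y)=X^t(p+y),\qquad y\perp\omega .
\end{equation}
It satisfies
\begin{equation}\label{dPhi}
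\partial_0\Phi_p=A\Phi_p,\qquad|\partial_j\Phi_p|\leq|t|\,\|DA\|_0\quad(j\geq1).
\end{equation}
If a convex neighborhood of $p$ projects injectively to $\T^d$, we also regard $\Phi_p$ as a function on its image.

\section{Proof of the theorems (assuming two propositions)}\label{proofs}
The theorems follow from the next two statements.

\begin{prop}\label{propA}
Assume that $G$ is semisimple, $d\geq3$ and $A\in C^\infty(\T^d,\g)$. For every $\eta>0$ there is an $M\in C^\infty(\T^d,\g)$ such that $\|M\|_1<\eta$ and $v(A+M)<\eta$.
\end{prop}

\begin{prop}\label{propB}
Assume that $G$ is semisimple, $A\in C^\infty(\T^d,\g)$ and $\delta>v(A)$. If $d=2$, assume also that $\delta\geq3$. Then there are $B_n\in C^\infty(\T^d,G)$ such that
$$
\|R_n\|_0\to0\quad\text{and}\quad\limsup_{n\to\infty}\|DR_n\|_0\leq C\delta
$$
hold both for $R_n=A^{B_n}$ and for $R_n=A-(\partial_\omega B_n)B_n^{-1}$.
\end{prop}

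It is important that the constant $C$ does not depend on $A$.

\begin{proof}[Proof of Theorem \ref{thm1} and Remark \ref{remC0} b)]
Taking Fej\'er means, we may assume that $A$ is a trigonometric polynomial. This does not change $Z$. Write $A=A_\z+A_s$ according to $\g=\z\oplus\g_s$. Since $\omega$ is rationally independent, $A_\z=Z+\partial_\omega\psi$ for a $\z$-valued trigonometric polynomial $\psi$. If $\g_s=0$ we take $B=e^\psi$.

Otherwise, let $\eta>0$. Proposition \ref{propA}, applied to $G_s$ and $A_s$, gives $M$ with $\|M\|_1<\eta$ and $v(A_s+M)<\eta$. Proposition \ref{propB}, applied to $A_s+M$ with $\delta=\eta$, then gives a smooth $B_s:\T^d\to G_s$ with
$$
\|A_s-(\partial_\omega B_s)B_s^{-1}\|_1\leq C\eta .
$$
Let $B=e^\psi B_s$. Since $e^\psi$ is central, $A-Z-(\partial_\omega B)B^{-1}=A_s-(\partial_\omega B_s)B_s^{-1}$, and we choose $\eta$ with $C\eta<\ve$. To make $B$ real-analytic, approximate it in $C^2$ by a matrix-valued trigonometric polynomial and apply $\pi$.

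For the uniform statement, with any $d\geq2$, we skip Proposition \ref{propA} and apply Proposition \ref{propB} directly to $A_s$ with $\delta=v(A_s)+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Bohr's approximation theorem we may replace $A$ by a $\g$-valued trigonometric polynomial with exponents in $\mathcal M$. If $\mathcal M$ has rank at most one, this polynomial is periodic. Floquet's theorem then applies, since $\exp:\g\to G$ is onto.

Otherwise the exponents lie in a finitely generated subgroup of $\mathcal M$ of some rank $d\geq2$. Let $2\pi\omega_1,\dots,2\pi\omega_d$ be a basis of this subgroup. Then $\omega$ is rationally independent and $A(t)=A_0(t\omega)$ for a smooth $A_0:\T^d\to\g$. We apply Remark \ref{remC0} b) to $A_0$ and let $Q(t)=B(t\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The lower bound is (\ref{vinv}). The upper bound follows from Proposition \ref{propB} by letting $\delta$ decrease to $v(A)$.
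\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume that $S$ is smooth. Choose a smooth homotopy $S_\lambda$, $\lambda\in[0,1]$, equal to $I$ for $\lambda$ near $0$ and to $S$ for $\lambda$ near $1$. The formula
$$
A(\theta+\lambda\alpha,\lambda)=(\partial_\lambda S_\lambda(\theta))S_\lambda(\theta)^{-1},\qquad\lambda\in[0,1],
$$
defines a smooth map $A:\T^{n+1}\to\g$. For $\omega=(\alpha,1)$ we have $X^1(\theta,0)=S(\theta)$. Since $n+1\geq3$, Theorem \ref{thm1} applies. The time-one map of $\widetilde A$ at $(\theta,0)$ is $B(\theta+\alpha,0)e^ZB(\theta,0)^{-1}$, and it tends to $S$ in $C^1$ as $\widetilde A$ tends to $A$ in $C^1$.
\end{proof}

In the remaining sections $G$ is semisimple and non-trivial.

\section{Making the growth rate small}\label{random}
In this section we prove Proposition \ref{propA}. The perturbation will be random, and chosen so that the solutions perform a random walk on $G$. This creates cancellations in (\ref{dX}).

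Let $\ve>0$ be small, depending on $G$ and $d$, and let $\Lambda=1+\|A\|_1$. By Lemma \ref{M1} we can fix an admissible pair $(T,L)$ with $L=\ve^4T\geq1$. We let $\tau=T-L\geq T/2$.

\subsection{Definition of the perturbation}
In this section distances on $\T^d$ are measured with the norm $|\cdot|_{L,L}$. Since $L\leq T$, all non-zero integer vectors have length $>1$. Hence balls of radius $<1/2$ are embedded.

Let $\mathcal P\subset\T^d$ be a maximal $1/10$-separated set, and let $V_p$ be the closed ball of radius $3/10$ around $p\in\mathcal P$. Each point lies in at most $7^d$ of these balls. By rescaling a fixed bump function we get smooth functions $\chi_p:\T^d\to[0,1]$, supported in the interior of $V_p$ and equal to $1$ within distance $1/5$ of $p$, with $\|D\chi_p\|_0\leq CL$.

Let $e_1,\dots,e_m$ be an orthonormal basis of $\g$. Let $\xi_p$, $p\in\mathcal P$, be independent random variables, each uniformly distributed on $\{0,e_1,\dots,e_m\}$. Using the local solutions (\ref{Phi}) we define
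$$
M=\frac\ve L\sum_{p\in\mathcal P}\chi_p\,\Ad(\Phi_p)\xi_p .
$$
By (\ref{dPhi}) we have $|D\Phi_p|\leq C\Lambda L$ on $V_p$. Thus, for every outcome,
\begin{equation}\label{Msmall}
\|M\|_1\leq C\Lambda\ve .
\end{equation}
We denote by $\widetilde X^t$ and $\widetilde U^t$ the objects associated with $A+M$, and by $\E$ the expectation.

\subsection{Loss of memory along an orbit}
\begin{lemma}\label{memory}
For all $\theta\in\T^d$ and $0\leq t\leq\tau$, the operator $\E\Ad(\widetilde X^t(\theta))$ on $\g$ has norm at most $(1-c\ve^2)^{\lfloor t/(2L)\rfloor}$.
\end{lemma}
\begin{proof}
We first note that the segment $\{\theta+s\omega:0\leq s\leq\tau\}$, lifted to $\R^d$, meets at most one lift of each $V_p$. Indeed, if it meets two lifts which differ by $k\in\Z^d$, then $|t(k)|\leq\tau+3L/5\leq T$ and $|y(k)|\leq3/(5L)$, so $k=0$. Hence the set of $s\in[0,\tau]$ with $\theta+s\omega\in V_p$ is an interval, possibly empty, of length at most $3L/5$.

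Let $n=\lfloor t/(2L)\rfloor$. For $0\leq i<n$ choose $p_i\in\mathcal P$ within distance $1/10$ of $\theta+(2i+1)L\omega$. By the above, the segment is in $V_{p_i}$ only at times in $(2iL,(2i+2)L)$. In particular the $p_i$ are distinct.

We now condition on all $\xi_p$ with $p\notin\{p_0,\dots,p_{n-1}\}$. With $\theta_i=\theta+2iL\omega$ we can write
$$
\widetilde X^t(\theta)=Y\,Y_{n-1}\cdots Y_0,\qquad Y_i=\widetilde X^{2L}(\theta_i).
$$
Here $Y$ is fixed, and $Y_i$ depends only on $\xi_{p_i}$. The factors are therefore independent, and it is enough to prove that the conditional expectation of each $\Ad(Y_i)$ has norm at most $1-c\ve^2$.

Fix $i$ and write $\xi=\xi_{p_i}$ and $\widetilde X^s(\theta_i)=X^s(\theta_i)W_\xi(s)$. Then
$$
W_\xi'(s)=\big(\Ad(X^s(\theta_i))^{-1}M(\theta_i+s\omega)\big)W_\xi(s).
$$
While the orbit is in $V_{p_i}$ we have $\Phi_{p_i}(\theta_i+s\omega)=X^s(\theta_i)h$ for a fixed $h\in G$, since both sides solve the same equation. Therefore
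$$
W_\xi'(s)=\frac\ve L\big(\chi_{p_i}(\theta_i+s\omega)\Ad(h)\xi+\mu(s)\big)W_\xi(s),\qquad0\leq s\leq2L,
$$
where $\mu(s)\in\g$ does not depend on $\xi$ and $|\mu(s)|\leq7^d$. Integrating we get
$$
\Ad(W_\xi(2L))=\mathrm{Id}+\ve\ad\big(\kappa\Ad(h)\xi+\bar\mu\big)+O(\ve^2).
$$
Here $\kappa=L^{-1}\int_0^{2L}\chi_{p_i}(\theta_i+s\omega)\,ds\geq1/5$ and $\bar\mu=L^{-1}\int_0^{2L}\mu(s)\,ds$, and the error is at most $C\ve^2$.

Let $w\in\g$ be a unit vector. Since $\g$ has trivial center, compactness gives a $j$ with $|[\Ad(h)e_j,w]|\geq c$. For small $\ve$ it follows that the random unit vector $u=\Ad(Y_i)w$ takes two values at distance at least $c\ve$, namely for $\xi=0$ and $\xi=e_j$. Each of these outcomes has probability $1/(m+1)$. If $u'$ is an independent copy of $u$, then
$$
|\E u|^2=1-\tfrac12\E|u-u'|^2\leq1-c\ve^2 .
$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
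Let $w\in L^2(\T^d,\g)$ be non-random. Since
$$
\langle\widetilde U^sw,w\rangle=\int_{\T^d}\big\langle w(\theta+s\omega),\Ad(\widetilde X^s(\theta))w(\theta)\big\rangle\,d\theta,
$$
Lemma \ref{memory} gives
$$
\begin{aligned}
\E\left\|\frac1\tau\int_0^\tau\widetilde U^sw\,ds\right\|_{L^2}^2&=\frac2{\tau^2}\int_0^\tau(\tau-s)\,\E\langle\widetilde U^sw,w\rangle\,ds\\
&\leq\frac2\tau\cdot\frac{2L}{c\ve^2}\,\|w\|_{L^2}^2\leq C\ve^2\|w\|_{L^2}^2 .
\end{aligned}
$$
We apply this to $w=\partial_jA$ and sum over $j$. It follows that there is an outcome for which
$$
\sum_{j=0}^{d-1}\left\|\frac1\tau\int_0^\tau\widetilde U^s(\partial_jA)\,ds\right\|_{L^2}\leq C\Lambda\ve .
$$
By (\ref{Msmall}), the corresponding sum for $\partial_jM$ is also at most $C\Lambda\ve$. Lemma \ref{L2}, applied to $A+M$, now gives $v(A+M)\leq C\Lambda\ve$. Since $\Lambda$ does not depend on $\ve$, we are done by taking $\ve$ small.
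\end{proof}

\section{Inductive construction of a bounded frame}\label{gauge}
In this section
\begin{equation}\label{MM}
\MM=(\R/m_1\Z)\times\dots\times(\R/m_d\Z),\qquad m_i\geq10\text{ integers},
\end{equation}
with its standard flat metric. We divide $\MM$ into unit cubes. By a $k$-cell we mean a closed $k$-dimensional face of one of these cubes, with a fixed orientation.

\begin{prop}\label{frame}
For every $K>0$ there is a $K'=K'(G,d,K)$ such that the following holds. Let $a$ be a smooth $\g$-valued $1$-form on $\MM$ with curvature $F$, and assume that
$$
|F|\leq K\quad\text{and}\quad|\CS_i(a)|\leq K\quad(1\leq i\leq r).
$$
Then there is a Lipschitz map $s:\MM\to G$ with $|a^s|\leq K'$ almost everywhere.
\end{prop}

No bound on $a$ itself is assumed, and $K'$ does not depend on the size of $\MM$. In this section the constants $C$ may also depend on $K$.

We shall find constants $K_0,\dots,K_d$, depending only on $G$, $d$ and $K$, such that the following holds for $k=0,\dots,d$.

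\medskip
\noindent\emph{Condition $(S)_k$: There is a Lipschitz map $s_k:\MM\to G$, homotopic to the constant map $I$, such that on each $k$-cell the restriction of $s_k$ satisfies $|a^{s_k}|\leq K_k$ almost everywhere.}
\medskip

Here $a^{s_k}$ is computed as a form on the cell. Condition $(S)_d$ gives the proposition.

\subsection{Base case}
We take $s_0=I$. There is nothing to check on the vertices, so $(S)_0$ holds.

\subsection{Inductive step}
Let $1\leq k\leq d$ and assume that $(S)_{k-1}$ holds. We write $s=s_{k-1}$. For a $k$-cell $\sigma$ and a Lipschitz map $u:\sigma\to G$ we let
$$
w(u,\sigma)=\int_\sigma(\mathrm{id},u)^*\Theta_k\in\R^{r_k},
$$
where $\Theta_k$ was defined in Subsection \ref{top}. This quantity plays the role of the degree of $u$ on $\sigma$. If $r_k=0$, the first two steps below are void and we take $s'=s$.

\medskip
\noindent\emph{Step 1} (How $w$ changes under a homotopy). Let $H:[0,1]\times\MM\to G$ be a Lipschitz homotopy from $H_0$ to $H_1$, and let $\widehat H(\lambda,x)=(x,H(\lambda,x))$. For a $(k-1)$-cell $\rho$ we define
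$$
\beta_H(\rho)=\int_{[0,1]\times\rho}\widehat H^*\Theta_k,
$$
and we extend $\beta_H$ linearly to chains. Let $\sigma$ be a $k$-cell. The form $d\Theta_k$ comes from a $(k+1)$-form on $\MM$, so $\widehat H^*d\Theta_k$ vanishes on $[0,1]\times\sigma$. Stokes' formula gives
\begin{equation}\label{stokes}
w(H_1,\sigma)-w(H_0,\sigma)=\beta_H(\partial\sigma).
\end{equation}
We apply this to a homotopy from $I$ to $s$. It gives an $\R^{r_k}$-valued cochain $\beta$ such that
\begin{equation}\label{ws}
w(s,\sigma)=\int_\sigma\CS^k(a)+\beta(\partial\sigma)\quad\text{for all $k$-cells }\sigma .
\end{equation}
The first term is bounded by assumption. We have no control on $\beta$.

\medskip
\noindent\emph{Step 2} (Redistributing the degrees). By Lemma \ref{periods} the lattice $\Gamma_k$ has full rank. For each $(k-1)$-cell $\rho$ we can therefore choose $\gamma(\rho)\in\Gamma_k$ such that
$$
|\beta(\rho)+\gamma(\rho)|\leq C .
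$$
Choose a Lipschitz map $f_\rho:[0,1]\times\rho\to G$ which equals $I$ on the boundary of this $k$-dimensional cube and has $\per[f_\rho]=\gamma(\rho)$. Define
$$
H(\lambda,x)=s(x)f_\rho(\lambda,x),\qquad x\in\rho .
$$
These formulae agree on common faces. They define a homotopy on the $(k-1)$-skeleton which starts and ends at $s$. We extend it to a homotopy $H$ on all of $\MM$ with $H_0=s$, and let $s'=H_1$. Then $s'$ is homotopic to $I$, and $s'=s$ on the $(k-1)$-skeleton.

We apply Lemma \ref{add} to $Q=[0,1]\times\rho$, with $\phi$ the projection onto $\rho$. The constant homotopy contributes $0$, since it factors through the $(k-1)$-dimensional cell $\rho$. Thus $\beta_H(\rho)=\gamma(\rho)$. From (\ref{stokes}) and (\ref{ws}) we get
\begin{equation}\label{wbound}
|w(s',\sigma)|=\left|\int_\sigma\CS^k(a)+(\beta+\gamma)(\partial\sigma)\right|\leq C
\end{equation}
for all $k$-cells $\sigma$, because $\sigma$ has only $2k$ faces.

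\medskip
\noindent\emph{Step 3} (Replacing $s'$ on each cell). Fix a $k$-cell $\sigma$ and let $\Phi$ be the radial frame on $\sigma$. By (\ref{radial}) we have $|a^\Phi|\leq C$. Since $s'=s$ on $\partial\sigma$, it follows from $(S)_{k-1}$ and (\ref{twoframes}) that $\Phi^{-1}s'$ has Lipschitz constant at most $C$ on $\partial\sigma$. (For $k=1$ this is clear because $G$ is bounded.) This boundary map extends continuously to $\sigma$. By Lemma \ref{M3} it has an extension $b:\sigma\to G$ with Lipschitz constant at most $C$.

Let $u=\Phi b$. Then $u=s'$ on $\partial\sigma$, and $|a^u|\leq C$ by (\ref{twoframes}). By property (iii) of $\Theta_k$ and the bound on $F$, we have $|w(u,\sigma)|\leq C$.

The map $u$ may be in the wrong homotopy class relative to $\partial\sigma$. To correct this, let $f=u^{-1}s'$, which equals $I$ on $\partial\sigma$. Lemma \ref{add} and (\ref{wbound}) give
$$
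|\per[f]|=|w(s',\sigma)-w(u,\sigma)|\leq C .
$$
By Lemma \ref{periods}, $\per$ has finite kernel and discrete image. Hence $[f]$ belongs to a finite subset of $\pi_k(G)$ which depends only on $G$, $d$ and $K$. We fix one Lipschitz representative of each class in this subset, and let $f_0$ be the one representing $[f]$. On $\sigma$ we define
$$
s_k=uf_0 .
$$
Then $|a^{s_k}|\leq|a^u|+|df_0|\leq K_k$ on $\sigma$, where $K_k$ depends only on $G$, $d$ and $K$. Moreover, $s_k$ is homotopic to $s'=uf$ relative to $\partial\sigma$.

Doing this for all $k$-cells gives a map on the $k$-skeleton which is homotopic to the restriction of $s'$. By homotopy extension it extends to a Lipschitz map $s_k:\MM\to G$ homotopic to $s'$, and hence to $I$. Thus $(S)_k$ holds, and Proposition \ref{frame} is proved.\qed

\section{Construction of the conjugacy}\label{conj}
We now prove Proposition \ref{propB}. Fix $A$ and $\delta$ as in the statement, and let $a$ be the form given by Lemma \ref{connection}. By Lemma \ref{M1} there are arbitrarily large $T$ such that the pair
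$$
(T,L),\qquad L=\delta T,
$$
is admissible. For each sufficiently large such $T$ we shall construct a map $B$. How large $T$ must be depends on $A$, $\delta$ and $a$, but the constants $C$ do not. Note that $a$ does not depend on $T$.

\subsection{Rescaling}
By Lemma \ref{M2} there are linear coordinates which identify $\T^d$ with a torus $\MM$ of the form (\ref{MM}), in such a way that the metric of $\MM$ is comparable with $|\cdot|_{T,L}$ up to a factor $C$. When forms and derivatives are measured in the metric of $\MM$ we write $|\cdot|_\MM$. The vectors
$$
T\partial_0,\quad L^{-1}\partial_1,\ \dots,\ L^{-1}\partial_{d-1}
$$
are orthonormal for $|\cdot|_{T,L}$. By Lemma \ref{connection},
$$
|F(T\partial_0,L^{-1}\partial_j)|\leq\delta T/L=1\qquad(j\geq1).
$$
The other components of $F$ in this basis are $O(L^{-2})$.

Each $\CS_i(a)$ is a fixed smooth form on $\T^d$, of some degree $k\geq3$. Its components in the above basis are
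$$
O\big(TL^{1-k}+L^{-k}\big)=O(T^{-1}).
$$
For large $T$ the assumptions of Proposition \ref{frame} therefore hold with a $K$ that depends only on $d$. We obtain a Lipschitz map $s:\T^d\to G$ such that
\begin{equation}\label{sbound}
|a^s|_\MM\leq C\quad\text{almost everywhere.}
\end{equation}

\subsection{Smoothing}
For each vertex $p$ of $\MM$ let $U_p\subset\MM$ be the open cube of side $6$ centered at $p$. It is embedded, since $m_i\geq10$. We consider the local solution $\Phi_p$ from (\ref{Phi}) on $U_p$.

We have $a^{\Phi_p}(\partial_0)=0$, and consequently
$$
\partial_0\big(a^{\Phi_p}(\partial_j)\big)=\Phi_p^{-1}F(\partial_0,\partial_j)\Phi_p\qquad(j\geq1).
$$
On the hyperplane $p+\omega^\perp$ we have $\Phi_p=I$ and $a^{\Phi_p}(\partial_j)=c_j$. Since $|t|\leq CT$ on $U_p$, we get $|a^{\Phi_p}(\partial_j)|\leq\|c_j\|_0+C\delta T\leq CL$ for large $T$. Using also $d\Phi_p=\Phi_pa^{\Phi_p}-a\Phi_p$, we conclude that
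\begin{equation}\label{Phibound}
|a^{\Phi_p}|_\MM\leq C\quad\text{and}\quad|\partial_j\Phi_p|\leq CL\quad(j\geq1)\qquad\text{on }U_p .
\end{equation}

Let $b_p=\Phi_p^{-1}s$ on $U_p$, and $g_{qp}=\Phi_q^{-1}\Phi_p$ on $U_p\cap U_q$. From (\ref{twoframes}), (\ref{sbound}), (\ref{Phibound}) and (\ref{dPhi}) we get
\begin{equation}\label{trans}
|db_p|_\MM\leq C,\qquad|dg_{qp}|_\MM\leq C,\qquad\partial_0g_{qp}=0 .
\end{equation}

Let $(\psi_p)$ be a smooth partition of unity on $\MM$ consisting of translates of one fixed non-negative function, with $\psi_p$ supported in the cube of side $2$ centered at $p$. Let $\tilde b_p$ be the convolution of $b_p$, in the coordinates of $\MM$, with a standard mollifier of radius $r_0<1$. We define the matrix-valued function
$$
\widehat B=\sum_p\psi_p\,\Phi_p\,\tilde b_p .
$$
It is smooth, and $|\widehat B-s|\leq Cr_0$. We fix $r_0=r_0(G,d)$ so small that $\widehat B$ takes values in a fixed compact tubular neighborhood of $G$ on which $\pi$ is smooth, and let
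$$
B=\pi(\widehat B)\in C^\infty(\T^d,G).
$$

\subsection{Estimates}
Near any point we can write $B=\Phi_qb$, where $q$ is a nearest vertex. By the equivariance of $\pi$,
$$
b=\pi(\hat b),\qquad\hat b=\sum_p\psi_p\,g_{qp}\,\tilde b_p .
$$
The sum has a bounded number of non-zero terms. The functions $\psi_p$ and $\tilde b_p$ have first and second derivatives bounded by $C$ in the metric of $\MM$. The constant vector field $T\partial_0$ has length at most $C$ in this metric, and it annihilates $g_{qp}$. By (\ref{trans}), both $d\hat b$ and $d(T\partial_0\hat b)$ are therefore bounded by $C$ in $\MM$. The chain rule gives the same bounds for $b$. In the original coordinates they read
\begin{equation}\label{bbounds}
|\partial_0b|\leq\frac CT,\qquad|\partial_jb|\leq CL,\qquad|\partial_0^2b|\leq\frac C{T^2},\qquad|\partial_j\partial_0b|\leq\frac{CL}T\qquad(j\geq1).
\end{equation}

Since $\partial_0\Phi_q=A\Phi_q$, we have $A^B=-b^{-1}\partial_0b$. Recalling that $L/T=\delta$, we get from (\ref{bbounds})
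$$
|A^B|\leq\frac CT,\qquad|\partial_0A^B|\leq\frac C{T^2},\qquad|\partial_jA^B|\leq C\delta\quad(j\geq1).
$$

It remains to consider $R=A-(\partial_0B)B^{-1}=BA^BB^{-1}$. By (\ref{dPhi}), (\ref{Phibound}) and (\ref{bbounds}) we have $|\partial_0B|\leq\|A\|_0+C/T$ and $|\partial_jB|\leq CL$ for $j\geq1$. Hence
$$
|R|\leq\frac CT,\qquad|\partial_0R|\leq\frac{C(1+\|A\|_0)}T,\qquad|\partial_jR|\leq C\delta\quad(j\geq1).
$$
Letting $T\to\infty$ along admissible values finishes the proof of Proposition \ref{propB}.\qed

\section{Miscellaneous}\label{misc}
We end with the three lemmas that were postponed. The first is a form of an observation of Jarn\'\i k on simultaneous approximation \cite{J}. We include the short proof.

\begin{lemma}\label{M1}
Let $\omega$ be a rationally independent unit vector. Assume that $d\geq3$ and $\delta>0$, or that $d=2$ and $\delta\geq3$. Then there are arbitrarily large $T$ such that $(T,\delta T)$ is admissible.
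\end{lemma}
\begin{proof}
Assume not. For every large $n$ there is then a $k_n\in\Z^d\setminus\{0\}$ with $|t(k_n)|\leq2^n$ and $|y(k_n)|\leq2^{-n}/\delta$. The lines $\R k_n$ converge to $\R\omega$, which is not a rational line. Hence $k_n\wedge k_{n+1}\neq0$ for infinitely many $n$. On the other hand,
$$
|k_n\wedge k_{n+1}|\leq\frac5{2\delta}+|y(k_n)\wedge y(k_{n+1})| .
$$
If $d=2$ the last term vanishes. The right-hand side is then smaller than $1$, which is impossible for a non-zero integer bivector.

If $d\geq3$, the inequality shows that the integer bivectors $k_n\wedge k_{n+1}$ are bounded. Some non-zero value thus occurs infinitely often. The corresponding rational plane contains infinitely many $k_n$, and therefore contains $\omega$. Since $d\geq3$, there is a non-zero integer vector orthogonal to this plane. This contradicts rational independence.
\end{proof}

\begin{lemma}\label{M2}
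Assume that $(T,L)$ is admissible. There are integers $m_i\geq10$ and a linear isomorphism $\Psi:\R^d\to\R^d$ which maps $m_1\Z\times\dots\times m_d\Z$ onto $\Z^d$ and satisfies
$$
C^{-1}|x|\leq|\Psi x|_{T,L}\leq C|x|,
$$
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Lengths and volumes refer to $|\cdot|_{T,L}$. Every lattice in a Euclidean space has a basis for which the product of the lengths is at most $2^{d(d-1)/4}$ times the covolume \cite[Proposition 1.6]{LLL}. Let $k_1,\dots,k_d$ be such a basis of $\Z^d$. By admissibility each $k_i$ has length $>1$. Let $m_i=\lceil10|k_i|_{T,L}\rceil$ and $\Psi x=\sum_ix_ik_i/m_i$. The vectors $k_i/m_i$ have lengths in $[1/11,1/10]$, and they span a parallelepiped of volume at least $2^{-d(d-1)/4}11^{-d}$. This bounds both $\Psi$ and $\Psi^{-1}$.
\end{proof}

\begin{lemma}\label{M3}
Let $Q=[0,1]^k$. For every $K>0$ there is a $K'=K'(G,k,K)$ such that every map $\partial Q\to G$ with Lipschitz constant at most $K$, which extends continuously to $Q$, has an extension with Lipschitz constant at most $K'$.
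\end{lemma}
\begin{proof}
Choose $r>0$ such that $\pi$ is Lipschitz on the $r$-neighborhood of $G$. By the Arzel\`a--Ascoli theorem the family of maps in the statement contains a finite subset $u_1,\dots,u_n$ which is $r$-dense in it, in the uniform norm. Fix a Lipschitz extension of each $u_i$.

Given $u$ in the family, choose $u_i$ within distance $r$ of $u$. On the region between $\partial Q$ and the concentric cube of side $1/2$ we use the homotopy $\pi((1-\lambda)u+\lambda u_i)$, $\lambda\in[0,1]$. On the smaller cube we use the rescaled extension of $u_i$. The Lipschitz constant of the resulting map is bounded independently of $u$.
\end{proof}

\end{document}
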